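\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\VaR}{VaR}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\bm{1}}
\newcommand{\ind}{\mathbb{I}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The Harmonic Mean P-Value is Sub-Uniform\\[4pt]
under Every Gaussian and t Copula}\\
\vspace{1cm}
{\Large Abstract}
\end{center}
\noindent
The harmonic mean is a popular way to combine dependent p-values. It is known to be
sub-uniform, so that the combined test rejects at least as often as its nominal level,
under independence, negative dependence and some special copulas. Whether this is also
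true for positively correlated normal statistics has been left open. We prove that it
is, for every correlation matrix, number of tests, choice of weights and level. The
proof shifts a vector of latent statistics along the diagonal until it meets the
boundary of the rejection region. It requires only that, when one latent statistic is
conditioned upon and raised, none of the others rises faster. We verify this condition
for all Gaussian, t and Clayton copulas, and for correlated $z$, $\chi^2$, $t$ and $F$
tests with either common or separate variance estimates. For Gaussian and t copulas the
inequality is strict unless the p-values coincide. As an application, we show that
value-at-risk is superadditive at every level when infinite-mean Pareto losses are
joined by any of these copulas. The result extends neither to power means with exponent
above $-1$, nor to all elliptical copulas.

\vspace{0.5cm}
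\noindent
{\bf Keywords}: Combination test; Diversification; Gaussian copula; Infinite mean;
Stochastic dominance; Value-at-risk.

\section{Introduction}

Tests of a common null hypothesis are often computed from the same data, so that their
p-values are dependent. A simple way to combine them is to take their weighted harmonic
mean, as suggested by \citet{Good1958} and popularized by \citet{Wilson2019}. Its appeal
is that, for a fixed set of correlated normal statistics, the probability that the
harmonic mean falls below $\alpha$ is asymptotic to $\alpha$ as $\alpha\to0$; see
\citet{LiuXie2020} for the related Cauchy combination, and \citet{Gui2025} for general
heavy-tailed combinations. However, this does not make it a valid p-value at any fixed
level \citep{Goeman2019}, and under arbitrary dependence it must be inflated by a factor
that is logarithmic in the number of tests \citep{VovkWang2020}. In this paper we
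determine the sign of the error for normal statistics. Whatever their correlations, the
unadjusted harmonic mean is never conservative at any level.

A random variable on $[0,1]$ is called `sub-uniform' if it is stochastically no larger
than a standard uniform. The closest work to ours is that of \citet{CWWZ2024}, who prove
that the harmonic mean is sub-uniform under independence, negative upper orthant
dependence, extremal mixture copulas and certain Clayton copulas. Their simulations
suggest that the same is true for Gaussian copulas with positive correlation, but they
leave this case open. An equivalent question arises in risk management, because the
reciprocal of a uniform variable is Pareto with tail index one. It has long been known
that pooling independent losses with infinite means can increase value-at-risk
\citep{EMS2002,Ibragimov2009}. \citet{CEW2025} show that a weighted average of
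infinite-mean Pareto losses stochastically dominates a single loss under independence or
a form of negative dependence, and \citet{ChenShneer2024} and \citet{Muller2025} widen
the class of margins. To our knowledge, no such result covers general Gaussian or
t~copulas, even though these are the usual models for dependence in both fields.

There are two difficulties. First, the arguments for negative dependence bound the
acceptance region by a rectangle, and then bound its probability by a product. The second
step goes the wrong way when the correlations are positive. Second, there is little room
for approximation, because the inequality is an equality under perfect correlation, and is
asymptotically an equality as $\alpha\to0$. We overcome both by working with the latent
vector that defines the copula. Subtracting a common amount from all of its elements
moves it to the boundary of the rejection region, where the weighted odds sum to a known
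constant. A one-dimensional monotonicity argument then bounds the expectation of each term
in the sum.

This argument needs only a one-sided Lipschitz condition, and we call latent vectors that
satisfy it `non-expansive'. Normal vectors are non-expansive because correlations do not
exceed one. Many other vectors become so after an increasing transformation of their
elements, which does not alter the p-values. In this way we answer the question of
\citet{CWWZ2024} for all correlation matrices, including singular ones and those with
entries of both signs. We also obtain the result for every t~copula, for two-sided tests,
for $\chi^2$ and $F$ tests with unequal degrees of freedom, and for separately studentized
statistics.

Several of our tools have precedents in the study of false discovery rates. Conditioning on
one statistic and exploiting monotonicity in its value is the approach of \citet{BY2001}
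and \citet{BR2008}, and the decompositions of normal and t vectors that we employ are also
used by \citet{FithianLei2022}. Our use of them is different. Positive regression
dependence requires the other statistics to rise with the one conditioned upon, and it
gives an upper bound on an error rate. We instead limit how fast they rise, and obtain a
lower bound.

The rest of the paper is arranged in four sections. Sec.~\ref{sec:main} defines
non-expansive vectors and gives the general result. Sec.~\ref{sec:copulas} applies it to
normal theory tests and factor copulas, and identifies two limits to its scope.
Sec.~\ref{sec:risk} considers risk aggregation, and Sec.~\ref{sec:disc} discusses the
findings. All proofs are in the Appendix.

\section{Harmonic Means under Latent Vector Copulas}\label{sec:main}

We begin by writing the p-values in terms of a latent vector. We then state our condition
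on this vector, followed by the main theorem and some closure properties.

\subsection{P-value model}

Let $\bm Z=(Z_1,\ldots,Z_n)'$ have continuous marginal distribution functions
$F_1,\ldots,F_n$, so that each p-value $P_i=1-F_i(Z_i)$ is uniform on $(0,1)$. For weights
$w_i\geq0$ that sum to one, the harmonic mean is
\begin{equation}\label{eq:H}
H=\Big(\sum_{i=1}^n \frac{w_i}{P_i}\Big)^{-1}.
\end{equation}
We say that $H$ is sub-uniform if
\begin{equation}\label{eq:sub}
\Pr(H<\alpha)\geq\alpha\quad\mbox{for all }0<\alpha<1\,,
\end{equation}
and strictly sub-uniform if the inequality is strict for all such $\alpha$. Replacing each
$Z_i$ by a continuous and strictly increasing function of itself leaves $P_i$ unchanged.
We are therefore free to choose the scale of each latent statistic.

\subsection{Non-expansive latent vectors}

Let $I_i=\{z:0<F_i(z)<1\}$, which is an open interval that contains $Z_i$ almost surely.

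\begin{definition}\label{def:ne}
The vector $\bm Z$ is \emph{non-expansive} if, for each $i$, there are a random element
$\varepsilon$ and a measurable map $\bm g(z,e)=(g_1(z,e),\ldots,g_n(z,e))'$, defined for
$z\in I_i$, with the following properties.
\begin{itemize}
\item[(i)] $g_i(z,e)=z$, and $\bm g(\zeta,\varepsilon)$ has the distribution of $\bm Z$
when $\zeta\sim F_i$ is independent of $\varepsilon$.
\item[(ii)] For all $j$, all $e$ and all $z<\tilde z$ in $I_i$,
\begin{equation}\label{eq:lip}
g_j(\tilde z,e)-g_j(z,e)\leq \tilde z-z\,.
\end{equation}
\end{itemize}
\end{definition}

\noindent
Both $\bm g$ and $\varepsilon$ may depend on $i$. Part~(i) says that
$\bm g(z,\varepsilon)$ is a draw from the distribution of $\bm Z$ given $Z_i=z$. Part~(ii)
allows the other elements to fall at any rate as $z$ increases, so that the dependence may
be positive, negative or non-monotone. For example, if $\bm Z\sim N(\bm0,R)$ with
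correlation matrix $R=\{\rho_{ij}\}$, we can take $g_j(z,e)=\rho_{ij}z+e_j$, where
$\varepsilon$ is the vector of residuals $Z_j-\rho_{ij}Z_i$.

\begin{theorem}\label{theo:main}
If $\bm Z$ is non-expansive, then $H$ is sub-uniform for every choice of weights.
\end{theorem}
\noindent{\bf Proof}: See Part~A of the Appendix.
\medskip

To outline the argument, let $o(u)=u/(1-u)$ denote the odds and set $k=(1-\alpha)/\alpha$.
Then $H<\alpha$ exactly when $\sum_i w_i\,o(F_i(Z_i))>k$. We choose the random shift $\tau$
so that the variables $V_i=F_i(Z_i-\tau)$ satisfy
\begin{equation}\label{eq:budget}
\sum_{i=1}^n w_i\,o(V_i)=k\,.
\end{equation}
Eq.~(\ref{eq:lip}) implies that $\tau$ rises no faster than $Z_i$, so that $V_i$ is
non-decreasing in $Z_i$ for fixed $\varepsilon$. From this we deduce that, for every $i$
with positive weight,
\begin{equation}\label{eq:key}
\E\big(o(V_i)\,\ind\{H<\alpha\}\big)\geq\Pr(H\geq\alpha)\,.
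\end{equation}
Averaging Eq.~(\ref{eq:key}) with weights $w_i$ gives $k\Pr(H<\alpha)\geq\Pr(H\geq\alpha)$,
which is Eq.~(\ref{eq:sub}).

\subsection{Closure properties}\label{sec:closure}

The following properties widen the reach of Theorem~\ref{theo:main}.
\begin{itemize}
\item[(i)] Sub-vectors of a non-expansive vector are non-expansive.
\item[(ii)] If $\bm Z$ is non-expansive then so is $-\bm Z$, with map $-\bm g(-z,e)$. Thus
the theorem also applies to the lower tail p-values $F_i(Z_i)$.
\item[(iii)] Stacking independent non-expansive vectors gives a non-expansive vector,
because the blocks that do not contain $Z_i$ can be included in $\varepsilon$. Thus tests of
different types from independent studies can be combined.
\item[(iv)] Eq.~(\ref{eq:sub}) is linear in the joint distribution of the p-values. If it
holds for each copula in a family, then it holds for any mixture of these copulas.
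\end{itemize}

\section{Gaussian, t and Factor Copulas}\label{sec:copulas}

\subsection{Normal theory tests}

We describe test $j$ by a function $h_j$ on $\R^m$. For a `one-sided' test
$h_j(\bm y)=\bm a_j'\bm y$, where $\bm a_j$ is a unit vector, and we set
$\Pi_j=\bm a_j\bm a_j'$. For a `two-sided' test $h_j(\bm y)=\|\Pi_j\bm y\|$, where $\Pi_j$
is a non-zero orthogonal projection of any rank. No relationship between the $n$ projections
is assumed. Let $\bm Y\sim N(\bm0,I)$ on $\R^m$, and consider three models for the
statistics under the null hypothesis.
\begin{itemize}
\item[(a)] \emph{Known variance.} The statistics are $T_j=h_j(\bm Y)$.
\item[(b)] \emph{Common variance estimate.} The statistics are $T_j=h_j(\bm Y)/S$, where
$S>0$ is independent of $\bm Y$, and $S^2\sim\chi^2_\nu$ for some real $\nu>0$.
\item[(c)] \emph{Separate variance estimates.} The statistics are
$T_j=h_j(\bm x_j)/\|(I-\Pi_j)\bm x_j\|$, where each $\Pi_j$ has rank less than $m$. Here
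$\bm x_1,\ldots,\bm x_n$ are the non-zero columns of a random $m\times n$ matrix $X$, and
$GX$ has the same distribution as $X$ for every orthogonal matrix $G$.
\end{itemize}
In each case $P_j$ is the upper tail p-value of $T_j$. Table~\ref{tab:scales} lists the
scales on which we verify Definition~\ref{def:ne}.

\begin{table}[ht]
\caption{Latent scales for the three normal theory models.}\label{tab:scales}
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{cll}
\hline\hline
Model & Tests & Latent statistic\\ \hline
(a) & $z$ and $\chi^2$ & $Z_j=T_j$\\
(b) & $t$ and $F$, common denominator & $Z_j=\arsinh(T_j)$\\
(c) & $t$ and $F$, separate denominators & $Z_j=\arctan(T_j)$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{theo:normal}
In each of models (a), (b) and (c), the vector $\bm Z$ in Table~\ref{tab:scales} is
non-expansive, and $H$ is sub-uniform for every choice of weights. In models (a) and (b),
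suppose also that the weights are positive, and that the tests are either all one-sided or
all two-sided. Then $H$ is strictly sub-uniform unless $h_1=\cdots=h_n$.
\end{theorem}
\noindent{\bf Proof}: See Part~B of the Appendix.
\medskip

Three special cases are worth noting. First, every correlation matrix can be written as
$\rho_{ij}=\bm a_i'\bm a_j$. With one-sided tests, the p-values then have the Gaussian
copula with this matrix in model~(a), and the t~copula with $\nu$ degrees of freedom in
model~(b). Therefore, for positive weights,
\[
\Pr(H<\alpha)>\alpha\quad\mbox{for all }0<\alpha<1
\]
under every Gaussian or t~copula other than the comonotonic one, for which $H$ is uniform.
Second, two-sided tests in model~(a) include any collection of $\chi^2$ Wald tests
constructed from jointly normal estimates with known covariance. Last, model~(c) holds when
the rows of $X$ are independent $N(\bm0,\Sigma)$ vectors, for any $\Sigma$ with positive
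diagonal. It therefore covers separate $t$ tests on correlated outcomes. When all the
columns of $X$ are equal, it covers $F$ tests of different regression models for a single
response, each of which uses its own residual variance.

\subsection{Factor copulas}

Normality is not essential, as the next result shows.

\begin{theorem}\label{theo:factor}
Let $Z_j=A+E_j$, where $A,E_1,\ldots,E_n$ are independent, $A$ has a positive log-concave
density on $\R$, and the $E_j$ have arbitrary distributions. Then $\bm Z$ is non-expansive.
In particular, $H$ is sub-uniform when the p-values have a Clayton or survival Clayton copula
with any parameter $\gamma>0$.
\end{theorem}
\noindent{\bf Proof}: See Part~B of the Appendix.

\subsection{Limits of the result}

Let $M_r=(\sum_i w_iP_i^r)^{1/r}$ be the weighted power mean, with $M_0$ the geometric mean.
Because $M_r$ is non-decreasing in $r$ and $M_{-1}=H$, the theorems above show that $M_r$ is
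sub-uniform for all $r\leq-1$. One might hope to allow larger exponents, or to extend
Theorem~\ref{theo:normal} to all elliptical copulas. Neither is possible.

\begin{theorem}\label{theo:limits}
\mbox{}
\begin{itemize}
\item[(i)] Let $r>-1$ and $n\geq2$, and let the weights be positive. If the p-values have a
Gaussian copula with $\rho_{ij}<1$ for all $i\neq j$, then $\Pr(M_r\leq\alpha)<\alpha$ for
all sufficiently small $\alpha$.
\item[(ii)] There is a spherically symmetric vector $\bm Z$ in $\R^2$ with continuous
margins for which the equally weighted harmonic mean satisfies $\Pr(H\leq0.33)<0.33$.
\end{itemize}
\end{theorem}
\noindent{\bf Proof}: See Part~C of the Appendix.
\medskip

\noindent
Part~(i) is a standard consequence of asymptotic tail independence
\citep[see, e.g.,][]{Gui2025}, and we include it to show that the exponent $-1$ is sharp.

\section{Risk Aggregation for Infinite-Mean Losses}\label{sec:risk}

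Operational losses are sometimes fitted with generalized Pareto distributions that have
infinite means \citep{NECD2006}. Capital is determined by the value-at-risk
$\VaR_u(L)=\inf\{x:\Pr(L\leq x)\geq u\}$ of the total loss $L$, and Gaussian and t~copulas
are commonly used to aggregate the components. Consider losses
\begin{equation}\label{eq:loss}
L_i=\psi_i(1/P_i)\,,\quad i=1,\ldots,n\,,
\end{equation}
where each $\psi_i:(1,\infty)\to\R$ is non-decreasing and convex. Apart from constants,
these are the `super-Pareto' losses of \citet{CEW2025}. They include generalized Pareto
losses, for which $\psi_i(x)=\beta_i(x^{\xi_i}-1)/\xi_i$ with scale $\beta_i>0$ and shape
$\xi_i\geq1$. The margins may differ across components.

\begin{theorem}\label{theo:var}
Let the losses be given by Eq.~(\ref{eq:loss}), where $(P_1,\ldots,P_n)$ arises from a
non-expansive vector, or from a mixture of such copulas. Then
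\begin{equation}\label{eq:var}
\VaR_u\Big(\sum_{i=1}^nL_i\Big)\geq\sum_{i=1}^n\VaR_u(L_i)\quad\mbox{for all }0<u<1\,.
\end{equation}
The inequality is strict if every $\psi_i$ is strictly increasing, and the copula is a
Gaussian or t~copula that is not comonotonic.
\end{theorem}
\noindent{\bf Proof}: See Part~C of the Appendix.
\medskip

The right-hand side of Eq.~(\ref{eq:var}) is the value-at-risk under perfect dependence.
Thus, for these margins no Gaussian or t~copula can produce a diversification benefit at any
level. If the margins are identical, applying the theorem to $w_1L_1,\ldots,w_nL_n$ shows
that every portfolio $\sum_iw_iL_i$ stochastically dominates the single loss $L_1$. This
extends the dominance result of \citet{CEW2025} to all the copulas in
Theorems~\ref{theo:normal} and~\ref{theo:factor}.

\section{Discussion}\label{sec:disc}

This paper shows that the harmonic mean of p-values is sub-uniform whenever the underlying
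statistics are non-expansive on some scale. The condition holds for every Gaussian and
t~copula, and for the $z$, $\chi^2$, $t$ and $F$ tests of Sec.~\ref{sec:copulas}. The result
is exact in finite samples, and is not restricted to small levels or to correlations of one
sign. It follows that comparing the harmonic mean of distinct, jointly normal one-sided
tests directly with $\alpha$ never gives a valid test, and the same is true of two-sided
tests. Some adjustment is always necessary.

Our results give the sign of the error but not its size. In particular, they do not assess
the adjusted thresholds of \citet{Wilson2019}. They also do not apply to the Cauchy
combination test, whose transformation is not convex in $1/P_i$. Last, under independence
or negative dependence the dominance in Sec.~\ref{sec:risk} is known for larger classes of
margins than Eq.~(\ref{eq:loss}) \citep{ChenShneer2024,Muller2025}. We do not know which of
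these margins retain it under every Gaussian copula.

\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}
{\bf\Large Appendix}
\end{center}
\begin{itemize}
\item[] {\bf Part~A}: Proof of Theorem~\ref{theo:main}, and a criterion for strict inequality.
\item[] {\bf Part~B}: Proofs of Theorems~\ref{theo:normal} and~\ref{theo:factor}.
\item[] {\bf Part~C}: Proofs of Theorems~\ref{theo:limits} and~\ref{theo:var}.
\end{itemize}

\section{The General Inequality}

Elements with zero weight can be deleted, so we assume that all $w_i>0$. Fix $0<\alpha<1$
and set $k=(1-\alpha)/\alpha$.

\subsection{The diagonal shift}

With $o(u)=u/(1-u)$ and $o(1)=\infty$, define
\[
W(\bm z)=\sum_{j=1}^n w_j\,o(F_j(z_j))\in[0,\infty]\,,\quad \bm z\in\R^n\,.
\]
Because $1/P_j=1+o(F_j(Z_j))$, we have $H<\alpha$ if and only if $W(\bm Z)>k$. Let $\one$ be
the vector of ones. The map $t\mapsto W(\bm z-t\one)$ is non-increasing and continuous into
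$[0,\infty]$. It tends to $\infty$ as $t\to-\infty$, and to $0$ as $t\to\infty$. Therefore
\[
\tau(\bm z)=\min\{t\in\R:W(\bm z-t\one)\leq k\}
\]
is well defined, and it has the following properties:
\begin{itemize}
\item[(T1)] $W(\bm z-\tau(\bm z)\one)=k$;
\item[(T2)] $\tau(\bm z)>0$ if and only if $W(\bm z)>k$;
\item[(T3)] if $s\in\R$ and $\tilde z_j\leq z_j+s$ for all $j$, then
$\tau(\tilde{\bm z})\leq\tau(\bm z)+s$.
\end{itemize}
Here (T1) follows from continuity, while (T2) and (T3) follow from the monotonicity of $W$.
By (T3), the function $\tau$ is continuous. Set $V_j=F_j(Z_j-\tau(\bm Z))$, so that (T1)
gives Eq.~(\ref{eq:budget}). Each term in (T1) is non-negative, so that
\begin{equation}\label{eq:vbar}
F_i(z_i-\tau(\bm z))\leq \frac{k}{k+w_i}<1\quad\mbox{for all }\bm z\mbox{ and }i\,.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:main}}

Fix $i$, and let $\bm g$, $\varepsilon$ and $\zeta$ be as in Definition~\ref{def:ne}. For a
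fixed value $e$ of $\varepsilon$, define
\[
y(z)=z-\tau(\bm g(z,e))\,,\qquad
\mathcal A=\{z\in I_i:\tau(\bm g(z,e))\leq0\}=\{z\in I_i:z\leq y(z)\}\,.
\]
By Eq.~(\ref{eq:lip}) and (T3), the function $y$ is non-decreasing. Let
\[
b=\sup\{F_i(z):z\in\mathcal A\}\,,\qquad J=\{z\in I_i:F_i(z)>b\}\,,
\]
with $b=0$ if $\mathcal A$ is empty. For $z\in\mathcal A$ we have $F_i(z)\leq F_i(y(z))$, so
that $b<1$ by Eq.~(\ref{eq:vbar}). The sets $\mathcal A$ and $J$ are disjoint and
$F_i(\zeta)$ is uniform, so that
\[
\Pr(\zeta\in J)=1-b\,,\qquad \Pr(\zeta\in\mathcal A)\leq b\,.
\]
If $z\in J$ and $z_0\in\mathcal A$, then $z>z_0$, and hence $y(z)\geq y(z_0)\geq z_0$.
Applying $F_i$ and taking the supremum over $z_0$ gives
\begin{equation}\label{eq:above}
F_i(y(z))\geq b\quad\mbox{for all }z\in J\,,
\end{equation}
which also holds if $\mathcal A$ is empty. Therefore
\begin{equation}\label{eq:fiber}
\E\big(o(F_i(y(\zeta)))\,\ind\{\zeta\notin\mathcal A\}\big)
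\;\geq\;(1-b)\,o(b)\;=\;b\;\geq\;\Pr(\zeta\in\mathcal A)\,.
\end{equation}
The two outer terms are measurable in $e$. Integrating them with respect to the distribution
of $\varepsilon$, and using part~(i) of Definition~\ref{def:ne}, gives
\[
\E\big(o(V_i)\,\ind\{\tau(\bm Z)>0\}\big)\geq\Pr(\tau(\bm Z)\leq0)\,.
\]
By (T2) this is Eq.~(\ref{eq:key}). Multiply by $w_i$, sum over $i$, and apply
Eq.~(\ref{eq:budget}) to obtain
\[
k\Pr(H<\alpha)\geq1-\Pr(H<\alpha)\,.
\]
Thus $\Pr(H<\alpha)\geq1/(1+k)=\alpha$. \qed

\subsection{Strict inequality}

\begin{lemma}\label{lem:strict}
Let $\bm Z$ be non-expansive, and suppose that the following hold for some $i\neq j$.
\begin{itemize}
\item[(S1)] $F_i$ and $F_j$ are strictly increasing on $I_i$ and $I_j$, respectively.
\item[(S2)] In the representation for element $i$, the function $z\mapsto g_j(z,e)-z$ is
strictly decreasing for almost every $e$.
\item[(S3)] $\Pr(\tau(\bm Z)>0,\,V_i>0,\,V_j>0)>0$.
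\end{itemize}
Then $\Pr(H<\alpha)>\alpha$.
\end{lemma}

\begin{proof}
Suppose that $\Pr(H<\alpha)=\alpha$. Then Eq.~(\ref{eq:key}) is an equality for every
element. Hence, for the given $i$ and almost every $e$, both inequalities in
Eq.~(\ref{eq:fiber}) are equalities. Fix such an $e$ for which (S2) also holds. The second
equality shows that $\zeta\in\mathcal A\cup J$ almost surely. The first, together with
Eq.~(\ref{eq:above}), shows that $F_i(y(z))=b$ for $F_i$-almost every $z\in J$. These points
are dense in the open interval $J$ by (S1), so that by monotonicity $F_i(y(z))=b$ throughout
$J$.

If $b=0$, then $V_i$ is zero at $\bm g(z,e)$ for all $z\in J$. If $b>0$, then (S1) shows that
$y$ equals a constant $y_0$ on $J$. In this case, for $z\in J$, (T1) reads
\[
\sum_{l=1}^n w_l\,o\big(F_l(g_l(z,e)-z+y_0)\big)=k\,.
\]
Each term is non-increasing in $z$ by Eq.~(\ref{eq:lip}), so that each is constant on $J$.
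In particular, $F_j(g_j(z,e)-z+y_0)$ equals a constant $v<1$. The argument of $F_j$ is
strictly decreasing in $z$, so that (S1) forces $v=0$. Thus $V_j$ is zero at $\bm g(z,e)$
for all $z\in J$.

Integrating over $e$ shows that $V_iV_j=0$ almost surely on the event $\{\tau(\bm Z)>0\}$,
which contradicts (S3).
\end{proof}

\section{Verification of the Condition}

\subsection{Proof of Theorem~\ref{theo:normal}}

The margins are continuous in all three models. Fix $i$, and write
\begin{equation}\label{eq:polar}
\bm Y=h_i(\bm Y)\bm\theta+\bm Y^\perp\,,\qquad \bm Y^\perp=(I-\Pi_i)\bm Y\,.
\end{equation}
Here $\bm\theta=\bm a_i$ if test $i$ is one-sided. If it is two-sided, then
$\bm\theta=\Pi_i\bm Y/\|\Pi_i\bm Y\|$, which is uniform on the unit sphere of the range of
$\Pi_i$. In both cases $h_i(\bm Y)$, $\bm\theta$ and $\bm Y^\perp$ are independent. Each
$h_j$ is positively homogeneous, and satisfies
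\begin{equation}\label{eq:h}
|h_j(\bm y)|=\|\Pi_j\bm y\|\,,\qquad
|h_j(\tilde{\bm y})-h_j(\bm y)|\leq\|\Pi_j(\tilde{\bm y}-\bm y)\|\,.
\end{equation}

\paragraph{Model (a).}
Take $\varepsilon=(\bm\theta,\bm Y^\perp)$ and
$g_j(z,\varepsilon)=h_j(z\bm\theta+\bm Y^\perp)$. Part~(i) of Definition~\ref{def:ne} follows
from Eq.~(\ref{eq:polar}). By Eq.~(\ref{eq:h}), $g_j$ is Lipschitz in $z$ with constant
$\|\Pi_j\bm\theta\|\leq1$, which gives part~(ii).

\paragraph{Model (b).}
Let $B=(h_i(\bm Y)^2+S^2)^{1/2}$. The ratio of two independent chi-squared variables is
independent of their sum, and the sign of $h_i(\bm Y)$ is independent of both. Therefore
$T_i=\sinh(Z_i)$ is independent of $\varepsilon=(\bm\theta,\bm\eta)$, where
$\bm\eta=\bm Y^\perp/B$. Because $B/S=\cosh(Z_i)$, Eq.~(\ref{eq:polar}) gives
$\bm Y/S=\bm y(Z_i)$, where
\[
\bm y(z)=\bm\theta\sinh z+\bm\eta\cosh z\,.
\]
Thus part~(i) holds with $g_j(z,\varepsilon)=\arsinh h_j(\bm y(z))$. Let
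$\bm q(z)=\Pi_j\bm y(z)$, with derivative $\dot{\bm q}(z)$. On expanding the squares the
cross terms cancel, so that
\[
\|\dot{\bm q}(z)\|^2-\|\bm q(z)\|^2=\|\Pi_j\bm\theta\|^2-\|\Pi_j\bm\eta\|^2\,.
\]
The function $g_j$ is locally Lipschitz in $z$, and by Eq.~(\ref{eq:h}), for almost every $z$,
\begin{equation}\label{eq:hyp}
\Big(\frac{\partial g_j}{\partial z}\Big)^2
\leq\frac{\|\dot{\bm q}(z)\|^2}{1+\|\bm q(z)\|^2}
\leq\frac{\|\Pi_j\bm\theta\|^2+\|\bm q(z)\|^2}{1+\|\bm q(z)\|^2}\leq1\,.
\end{equation}
This gives part~(ii).

\paragraph{Model (c).}
Let $\bm u_j=\bm x_j/\|\bm x_j\|$, which is uniform on the unit sphere, and note that
$Z_j=\arcsin h_j(\bm u_j)$. Take independent variables $X$, $\bm\theta$, $\bm\eta$ and
$\zeta$, where $\bm\theta$ is distributed as in Eq.~(\ref{eq:polar}), $\bm\eta$ is uniform on
the unit sphere of the kernel of $\Pi_i$, and $\zeta\sim F_i$. Let
\[
\bm u(z)=\bm\theta\sin z+\bm\eta\cos z\,.
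\]
Dividing Eq.~(\ref{eq:polar}) by $\|\bm Y\|$ shows that $\bm u(\zeta)$ is uniform on the unit
sphere. Let $G(z)$ be the rotation through angle $z$ in the plane of $\bm\eta$ and
$\bm\theta$ that maps $\bm\eta$ to $\bm u(z)$, and fixes the orthogonal complement of this
plane. Given $(X,\bm\theta,\bm\eta)$, and independently of $\zeta$, draw $\Gamma$ uniformly
from the orthogonal matrices that map $\bm u_i$ to $\bm\eta$.

Given $(X,\bm\theta,\bm\eta,\zeta)$, the matrix $G(\zeta)\Gamma$ is uniform among the
orthogonal matrices that map $\bm u_i$ to $\bm u(\zeta)$. Because $\bm u(\zeta)$ is uniform
and independent of $X$, the matrix $G(\zeta)\Gamma$ is Haar distributed and independent of
$X$. Hence $G(\zeta)\Gamma X$ has the distribution of $X$. Take
$\varepsilon=(\bm\theta,\bm\eta,\Gamma X)$ and
\[
g_j(z,\varepsilon)=\arcsin h_j(G(z)\Gamma\bm u_j)\,.
\]
The interval $I_i$ is $(-\pi/2,\pi/2)$ for a one-sided test and $(0,\pi/2)$ for a two-sided
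test, and on this interval $g_i(z,\varepsilon)=\arcsin h_i(\bm u(z))=z$. This gives part~(i).

For a unit vector $\bm u$ and a one-sided test, $\arcsin h_j(\bm u)$ is $\pi/2$ minus the
geodesic distance from $\bm u$ to $\bm a_j$. For a two-sided test it is the geodesic distance
from $\bm u$ to the unit sphere of the kernel of $\Pi_j$. In both cases it is Lipschitz with
constant one for geodesic distance. The curve $z\mapsto G(z)\bm u$ has speed at most one,
which gives part~(ii).

\medskip
Sub-uniformity in all three models now follows from Theorem~\ref{theo:main}.

\paragraph{Strictness in models (a) and (b).}
Suppose that the $h_j$ are not all equal. We check the conditions of Lemma~\ref{lem:strict}.
Condition (S1) holds because each margin has a positive density on $I_j$. By the Lipschitz
bound in model~(a), and Eq.~(\ref{eq:hyp}) in model~(b), condition (S2) holds whenever
$\|\Pi_j\bm\theta\|<1$ almost surely.

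If the tests are one-sided, choose $\bm a_i\neq\bm a_j$. Then either
$\|\Pi_j\bm\theta\|=|\bm a_i'\bm a_j|<1$, or else $\bm a_j=-\bm a_i$ and $g_j(z,e)=-z$. In
both cases (S2) holds. All the $V_l$ are positive because $I_l=\R$, and
$\Pr(\tau(\bm Z)>0)\geq\alpha$ by Theorem~\ref{theo:main}, so that (S3) holds.

If the tests are two-sided, choose $i$ and $j$ so that the range of $\Pi_i$ is not contained
in that of $\Pi_j$. Then $\bm\theta$ lies outside the range of $\Pi_j$ almost surely, which
gives (S2). For (S3), note that $\bm Z$ is a continuous function $\bm z(\cdot)$ of $\bm Y$ in
model~(a), and of $\bm Y/S$ in model~(b), and that these vectors have positive densities on
$\R^m$. Choose $\bm y$ with $\Pi_l\bm y\neq\bm0$ for all $l$. As $s$ increases from $0$ to
$\infty$, the quantity $W(\bm z(s\bm y))$ increases strictly and continuously from $0$ to
$\infty$, so that it equals $k$ at some $s_0>0$. All elements of $\bm z(s_0\bm y)$ are
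positive, and $\tau$ is zero there. Therefore, for $s$ slightly larger than $s_0$,
\[
0<\tau(\bm z(s\bm y))<\min_l z_l(s\bm y)\,.
\]
These strict inequalities persist on a neighborhood of $s\bm y$, on which all the $V_l$ are
positive. This gives (S3). \qed

\subsection{Proof of Theorem~\ref{theo:factor}}

Let $f$ be the density of $A$, and $\mu_i$ the distribution of $E_i$. A log-concave density
is bounded, so that $Z_i$ has the positive and finite density $\int f(z-x)\mu_i(\mathrm dx)$.
The distribution of $E_i$ given $Z_i=z$ is proportional to $f(z-x)\mu_i(\mathrm dx)$. For
$z<\tilde z$, log-concavity makes $f(\tilde z-x)/f(z-x)$ non-decreasing in $x$. These
conditional distributions are therefore stochastically increasing in $z$, as in
\citet{Efron1965}, and their quantile functions $Q(z,\omega)$ are non-decreasing in $z$. Let
$\omega$ be uniform on $(0,1)$ and independent of $(E_j)_{j\neq i}$. Take
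$\varepsilon=(\omega,(E_j)_{j\neq i})$, $g_i(z,\varepsilon)=z$ and
\[
g_j(z,\varepsilon)=z-Q(z,\omega)+E_j\,,\quad j\neq i\,.
\]
Part~(i) of Definition~\ref{def:ne} holds because $Z_j=Z_i-E_i+E_j$, and $(E_j)_{j\neq i}$ is
independent of $(Z_i,E_i)$. Part~(ii) holds because $Q$ is non-decreasing in $z$.

The Clayton copula with parameter $\gamma>0$ is the joint distribution of
$P_j=(1+D_j/\Lambda)^{-1/\gamma}$, where the $D_j$ are standard exponential, $\Lambda$ is
gamma with shape $1/\gamma$ and unit scale, and all are independent \citep{MO1988}. These are
the upper tail p-values of $Z_j=-\log\Lambda+\log D_j$. The density of $A=-\log\Lambda$ is
proportional to $\exp(-a/\gamma-e^{-a})$, which is positive and log-concave, so that
Theorem~\ref{theo:main} applies. The survival Clayton copula is covered by property~(ii) in
Sec.~\ref{sec:closure}. \qed

\section{Counterexamples and Risk Aggregation}

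\subsection{Proof of Theorem~\ref{theo:limits}}

\paragraph{Part (i).}
Because $M_r$ is non-decreasing in $r$, we can assume that $r=-s$ with $0<s<1$. Then
$\sum_iw_i^{1/s}<1$, so that there is a $0<\delta<1$ with
$\kappa=\sum_i\{w_i/(1-\delta)\}^{1/s}<1$. If $M_r\leq\alpha$, then
$\sum_iw_iP_i^{-s}\geq\alpha^{-s}$. In this case, either one term of the sum is at least
$(1-\delta)\alpha^{-s}$, or two terms are at least $\delta\alpha^{-s}/n$. With
$K=(n/\delta)^{1/s}$, this gives
\[
\Pr(M_r\leq\alpha)\leq\kappa\alpha+\sum_{i<j}\Pr(P_i\leq K\alpha,\,P_j\leq K\alpha)\,.
\]
Let $\bm Z\sim N(\bm0,R)$, and let $z$ be the upper $K\alpha$ quantile of the standard normal
distribution. Each probability in the sum is at most $\Pr((Z_i+Z_j)/2\geq z)$. This is of
smaller order than $\alpha$ as $\alpha\to0$, because $(Z_i+Z_j)/2$ has variance
$(1+\rho_{ij})/2<1$. The claim follows.

\paragraph{Part (ii).}
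Let $\bm Z=\Lambda(\cos\Theta,\sin\Theta)'$, where $\Theta$ is uniform on $(0,2\pi)$, and the
independent radius $\Lambda$ equals $1$ or $\lambda$ with probability $1/2$ each. Set
\[
a_1=\arccos(\cos\Theta)/\pi\,,\qquad a_2=\arccos(\sin\Theta)/\pi\,.
\]
As $\lambda\to\infty$, the p-values converge almost surely to
\[
P_i^\infty=\begin{cases}
1/4+a_i/2 & \mbox{on the small circle,}\\
\ind\{a_i>1/2\}/2+a_i/2 & \mbox{on the large circle.}
\end{cases}
\]
Their harmonic mean $H^\infty$ is at most $0.33$ only if $1/P_1^\infty+1/P_2^\infty>6.06$.

On the small circle, note that $a_1+a_2\geq1/2$. The function $1/P_1^\infty+1/P_2^\infty$ is
convex and decreasing in $(a_1,a_2)$, so that it is at most its value $6$ at $(0,1/2)$. Thus
$H^\infty>0.33$ there.

On the large circle, the first quadrant has conditional probability $1/4$. In the third
quadrant both p-values exceed $3/4$. In each of the other two quadrants the p-values are
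$a/2$ and $3/4+a/2$ in some order, where $a$ is uniform on $(0,1/2)$. If $a\geq0.4$, the sum
of their reciprocals is at most $5+1/0.95<6.06$. Therefore
\[
\Pr(H^\infty\leq0.33)\leq\tfrac12\big(\tfrac14+2\times\tfrac14\times0.8\big)=0.325\,.
\]
By the portmanteau theorem, $\limsup_{\lambda\to\infty}\Pr(H\leq0.33)\leq0.325$, so that any
sufficiently large $\lambda$ gives the required example. \qed

\subsection{Proof of Theorem~\ref{theo:var}}

Let $L=\sum_iL_i$, and for $0<u<1$ set $c=1/(1-u)$. Each $\psi_i$ is continuous and
non-decreasing, so that $\VaR_u(L_i)=\psi_i(c)$, and $q(u)=\sum_i\psi_i(c)$ is continuous in
$u$. Let $d_i\geq0$ be the right derivative of $\psi_i$ at $c$. By convexity,
\[
L\geq q(u)+\sum_{i=1}^n d_i\Big(\frac1{P_i}-c\Big)\,.
\]
If all the $d_i$ are zero, then $L\geq q(u)$. Otherwise, let $H$ have weights
$w_i=d_i/\sum_jd_j$, so that $H<1-u$ implies $L>q(u)$. By Theorem~\ref{theo:main} and
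property~(iv) in Sec.~\ref{sec:closure},
\begin{equation}\label{eq:tail}
\Pr(L\leq q(u))\leq1-\Pr(H<1-u)\leq u\,.
\end{equation}
In either case $\Pr(L<q(u))\leq u$. Applying this at any $v<u$ shows that
$\Pr(L\leq x)\leq v<u$ for all $x<q(v)$, and hence $\VaR_u(L)\geq q(v)$. Letting $v$ increase
to $u$ gives Eq.~(\ref{eq:var}).

If every $\psi_i$ is strictly increasing, then all the $d_i$ are positive by convexity. For a
Gaussian or t~copula that is not comonotonic, the last inequality in Eq.~(\ref{eq:tail}) is
then strict by Theorem~\ref{theo:normal}. Thus $\Pr(L\leq q(u))<u$, and the right continuity
of the distribution function of $L$ gives $\VaR_u(L)>q(u)$. \qed

\end{document}
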